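# Testing of Induced Bipartite Patterns in Abelian Groups of Unbounded Exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alon, Fox and Zhao proved a polynomial removal lemma for induced bipartite patterns in subsets of finite abelian groups of bounded exponent. It gives a tester whose query complexity does not depend on the size of the group. They left open whether the assumption on the exponent can be dropped.

We show that it cannot, even if no quantitative bound is required. There is a fixed pattern $F$, and there are subsets of arbitrarily large cyclic groups $G$, that are at constant distance from being $F$-free although the density of $F$ in them is $O(1/|G|)$.

We also determine the worst-case cost of testing, up to a factor of $\log\log|G|$. For every pattern and constant proximity parameter, $O(\log|G|)$ queries suffice in every finite abelian group. For our pattern, adaptive testers with two-sided error need $\Omega(\log|G|/\log\log|G|)$ queries in certain groups with two generators. Both directions use the clustering of vectors of bounded VC-dimension.

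## 1 Introduction

Removal lemmas are a basic tool of property testing. They say that an object that is far from avoiding a pattern contains many copies of it, so that random sampling finds one. For graphs this holds even for induced patterns [AS08]. For subsets of abelian groups, the subject began with Green [Gre05]. Induced arithmetic patterns, which prescribe both membership and non-membership, are harder. The general results about them concern vector spaces over a fixed finite field [FTZ22, TZ22].

Bipartite patterns are special, because forbidding one bounds the VC-dimension. This leads to efficient regularity and removal lemmas for graphs [AFN07, LS10, FPS19]. The present paper concerns their arithmetic counterpart.

**Induced bipartite patterns.** A *pattern* is a binary matrix, or equivalently a bipartite graph with designated sides.

**Definition 1.1 (Copy of a pattern).** Let $A$ be a subset of an abelian group $G$. A *copy* of $F$ in $A$ assigns an element $x_u\in G$ to every row $u$ and an element $y_v\in G$ to every column $v$, so that $F(u,v)=1_A(x_u-y_v)$ for all $u,v$. The set $A$ is *$F$-free* if it has no copy. For finite $G$, the *density* of $F$ in $A$ is the probability that a uniformly random assignment is a copy.

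Negating the $y_v$ gives the "bi-induced copies" of [AFZ19]. Three examples:

1. Forbidding $\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$ defines the cosets and the empty set.
2. Forbidding the $k\times k$ triangular all-ones matrix defines the $k$-stable sets.
3. Forbidding the matrix whose rows are all of $\{0,1\}^{d+1}$ defines the sets of VC-dimension at most $d$.

Alon, Fox and Zhao [AFZ19] proved the following. If $G$ has exponent at most $r$, $\varepsilon<1/2$, and $A$ is $\varepsilon$-far from being $F$-free, then $F$ has density at least $\varepsilon^{C(F,r)}$ in $A$. They left the case of unbounded exponent open. Their accompanying regularity lemma has been extended to general groups by Sisask [Sis21] and by Conant, Pillay and Terry [CPT22]. These extensions approximate the set, but do not produce an approximation that is exactly $F$-free.

### 1.1 Our results

**Failure of the removal lemma.** Our main result answers the question negatively.

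**Theorem 1.2 (No removal lemma in cyclic groups).** There are a pattern $F$, an integer $w$ and a constant $\varepsilon_0>0$ with the following property. For every $n\ge2$, the cyclic group $G$ of order $w\cdot7^n$ has a subset that is $\varepsilon_0$-far from being $F$-free, and in which $F$ has density $O(1/|G|)$.

For comparison, polynomial removal was recently shown to fail for ordered binary matrices [Ope26]. There a removal lemma with weaker bounds still holds [ABF17]. Theorem 1.2 excludes every bound that is independent of the group.

**Testing by learning.** Testing nevertheless remains cheap.

**Theorem 1.3 (Logarithmic upper bound).** Let $\mathcal P$ be a nonempty family of subsets of a finite abelian group $G$, each of VC-dimension at most $d$. The distance of an unknown set from $\mathcal P$ can be estimated within $\varepsilon$, with probability at least $2/3$, from $O_d(\varepsilon^{-d-2}\log(2|G|))$ uniformly random queries. In particular, $F$-freeness is testable with $\varepsilon^{-O_F(1)}\log(2|G|)$ queries for every $F$ and $\varepsilon\le 1/2$.

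**Near-tightness of the upper bound.** Theorem 1.2 only defeats the tester that looks for a random copy. The next theorem applies to all testers, including those designed for the given group.

**Theorem 1.4 (Lower bound for arbitrary testers).** With the same $F,w,\varepsilon_0$, every $\varepsilon_0$-tester for $F$-freeness in $G=\mathbb Z_{7^n}\times\mathbb Z_{w7^n}$ makes $\Omega(\log|G|/\log\log|G|)$ queries. This holds even for adaptive testers with two-sided error.

The pattern $F$ is very large. Our results do not decide whether a removal lemma holds in groups of prime order.

### 1.2 Organization of the paper

Section 2 explains the ideas, and Section 3 fixes notation. Section 4 proves Theorem 1.3. Sections 5 and 6 develop the two tools behind the lower bounds. Theorem 1.2 is proved in Section 7 and Theorem 1.4 in Section 8. Appendix A lists the standard estimates that we use.

## 2 Technical overview of our results

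Our starting point is the work of Chakraborty, Fischer, Ghosh, Mishra and Sen [CFGMS23] on the huge object model. They learn a distribution of bounded VC-dimension by using two facts: its vectors form boundedly many Hamming clusters, and a few random coordinates tell the clusters apart. The underlying packing bounds are due to Dudley [Dud78] and Haussler [Hau95].

### 2.1 Overview of the upper bound

Clustering the translates of $A$ shows that many shifts almost preserve $A$, as observed in [AFZ19]. Averaging over these shifts replaces $A$ by a function of small spectral norm. A single sample of logarithmic size estimates the distance of the input from all such functions at once.

### 2.2 Overview of the lower bounds

**An infinite descent.** Color a nonzero integer by its last two digits in base $7$, after deleting trailing zeros. This is the angular component map from the theory of valued fields. Its bounded-size patterns enforce a hierarchy, in the spirit of Robinson's aperiodic tilings [Rob71]: a correctly colored progression with difference $z$ forces another whose difference is a multiple of $7z$.

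In $\mathbb Z$ this can go on forever. In $\mathbb Z_{7^n}$ the difference becomes zero, which is a contradiction. Yet the coloring is well defined modulo $7^n$ outside seven points, so violations are rare.

**From colors to sets.** We need a set rather than a coloring, so we store each color as a codeword along an extra coordinate. A pattern cannot insist that different bits of a codeword be read at the same group element. A false copy could therefore assemble a codeword from many different colors.

Clustering prevents this. The matrix of colors underlying any copy has few row clusters, so it is nearly constant on large rectangles. On a large rectangle, two distinct quasirandom codewords disagree about half of the time. Hence the bits determine almost all of the colors.

**From many patterns to one.** The descent uses a finite family of forbidden patterns. We merge them by adding marker rows and columns that force every copy into a standard position. These play the role of the ordering vectors of [CFGMS23], which reveal a hidden permutation.

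**Hiding the obstruction.** For Theorem 1.4 we pull the coloring back along two characters of $\mathbb Z_{7^n}^2$. If one is a multiple of the other, the coloring lifts to $\mathbb Z$ on a Bohr set, and we get an $F$-free set. A suitable perturbation of the second character triggers the descent, but barely changes any Fourier coefficient of the input distribution.

## 3 Preliminaries

The distance between $A,A'\subseteq G$ is $|A\triangle A'|/|G|$. A set is *$\varepsilon$-far* from a property if its distance from every member exceeds $\varepsilon$. An *$\varepsilon$-tester* knows $G$ and queries membership in $A$. It accepts members of the property and rejects $\varepsilon$-far sets, each with probability at least $2/3$.

The *VC-dimension* of $A$ is that of its family of translates. It equals the VC-dimension of $-A$. If $A$ is $F$-free, its VC-dimension is smaller than the number of columns of $F$. By the Sauer–Shelah lemma, a family of VC-dimension at most $d$ has at most $(k+1)^d$ traces on $k$ points.

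**Theorem 3.1 (Packing theorem [Hau95]).** Let $V\subseteq\{0,1\}^N$ have VC-dimension at most $d$. A subset of $V$ whose pairwise normalized Hamming distances are at least $\eta$ has size at most $e(d+1)(2e/\eta)^d$.

We write $\mathbb T=\mathbb R/\mathbb Z$ and $\mathrm e(t)=e^{2\pi it}$. Characters are homomorphisms to $\mathbb T$. For a point of $\mathbb T$ or $\mathbb T^2$, $\|\cdot\|$ denotes the largest distance of a coordinate from $0$. The *spectral norm* of $f=\sum_\xi\hat f(\xi)\,\mathrm e(\xi(\cdot))$ is $\sum_\xi|\hat f(\xi)|$. Finally, $\operatorname{val}$ denotes the $7$-adic valuation.

## 4 Testing properties with bounded VC-dimension

*Proof of Theorem 1.3.* Put $\eta=\varepsilon/3$ and $K=e(d+1)(2e/\eta)^d$, and fix $A\in\mathcal P$. A maximal $\eta$-separated family of translates of $A$ has at most $K$ members. One of them is within distance $\eta$ of $A+z$ for at least $|G|/K$ values of $z$. Hence
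$$Z=\{z:|A\triangle(A+z)|\le\eta|G|\}$$
has size at least $|G|/K$.

Let $f_A(x)=\mathbb E_{z\in Z}1_A(x-z)$. This function takes values in $[0,1]$ and satisfies $\mathbb E|f_A-1_A|\le\eta$. By Cauchy–Schwarz and Parseval, its spectral norm is at most $\sqrt{|G|/|Z|}\le\sqrt K$.

Let $X$ be the input and $h=1-2\cdot1_X$. Then
$$\mathbb E|1_X-f_A|=\mathbb E1_X+\mathbb E[hf_A].$$
By Hoeffding's inequality and a union bound, $O(K\eta^{-2}\log(2|G|))$ random queries estimate all Fourier coefficients of $h$ within $\eta/\sqrt K$, with probability at least $2/3$. They then estimate the right-hand side within $2\eta$, simultaneously for all $A\in\mathcal P$. The smallest of these estimates is within $3\eta$ of the distance of $X$ from $\mathcal P$. ∎

## 5 Decoding clusterable matrices

The *colors* are the $42$ units of $\mathbb Z_{49}$. Define
$$\chi(7^tu)=u\bmod49\quad(7\nmid u),\qquad\chi(0)=1.$$
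A matrix of colors is *legal* if it has the form $(\chi(X_u-Y_v))_{u,v}$ for integers $X_u,Y_v$. We may always assume $X_u\ne Y_v$, since adding a large power of $7$ to every $X_u$ changes no entry.

### 5.1 Clustering and decoding

**Lemma 5.1 (Clusterability).** A legal matrix with $m$ columns has at most $210m^2$ distinct rows. Consequently, for each $\eta>0$ there is $K(\eta)$ such that every legal matrix has a set of at most $K(\eta)$ rows, with each row within normalized Hamming distance $\eta$ of one of them.

*Proof.* For a row $X$, choose a column $j^*$ maximizing $t=\operatorname{val}(X-Y_{j^*})$, and let $c=\chi(X-Y_{j^*})$. Put $\delta_j=Y_{j^*}-Y_j$. Since $\operatorname{val}(X-Y_j)\le t$, the color of $X-Y_j$ is determined by the residue of $7^tc+\delta_j$ modulo $7^{t+2}$. It equals $\chi(\delta_j)$ if $t-\operatorname{val}(\delta_j)\ge2$, and it equals $c$ if $t-\operatorname{val}(\delta_j)\le-2$.

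The row is thus determined by $j^*$, by $c$, and by the numbers $t-\operatorname{val}(\delta_j)$ truncated to $[-2,2]$. As $t$ increases, each truncated number changes at most four times. This leaves at most $42m(4m+1)\le210m^2$ rows.

Now take a maximal $\eta$-separated set of rows, of size $K\ge2$. With positive probability, $m=\lceil2\eta^{-1}\ln K\rceil$ random columns distinguish all its pairs, because $\binom K2e^{-\eta m}<1$. Hence $K\le210m^2$, which bounds $K$ in terms of $\eta$. ∎

Fix $\eta=10^{-7}$, $K=K(\eta/8)$ and $\lambda=\eta/(4(42K)^2)$. Choose a prime $\ell>7$ and *codewords* $S_c:\mathbb Z_\ell\to\{0,1\}$, one for each color, such that for $c\ne c'$ all Fourier coefficients of $(-1)^{S_c+S_{c'}}$ have absolute value at most $\lambda$. For large $\ell$, random functions work by Hoeffding's inequality.

The codewords are distinct. By Parseval, for all $P,Q\subseteq\mathbb Z_\ell$ and $c\ne c'$,
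$$\bigl|\{(\gamma,\gamma')\in P\times Q:S_c(\gamma-\gamma')\ne S_{c'}(\gamma-\gamma')\}\bigr|\ge\tfrac12\bigl(|P||Q|-\lambda\ell^2\bigr).\tag{1}$$

The *encoding* of a color matrix $C$ indexed by $\mathbb Z_\ell\times\mathbb Z_\ell$ is the binary matrix with entries $S_{C(\gamma,\gamma')}(\gamma-\gamma')$.

**Lemma 5.2 (Decoding).** Two legal matrices $C,C'$ with the same encoding differ in at most $\eta\ell^2$ entries.

*Proof.* Replace each row of $C$ and of $C'$ by its cluster center, obtaining $\bar C$ and $\bar C'$. Each matrix changes in at most $\eta\ell^2/8$ entries.

Suppose that $\bar C$ and $\bar C'$ differ in $\mu\ell^2$ entries. These entries split into at most $(42K)^2$ rectangles on which both matrices are constant. By (1), the encodings of $\bar C$ and $\bar C'$ differ in at least $(\mu-\eta/4)\ell^2/2$ entries. Each of these entries was changed in one of the two matrices, so $\mu\le3\eta/4$. Thus $C$ and $C'$ differ in at most $(\mu+\eta/4)\ell^2\le\eta\ell^2$ entries. ∎

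### 5.2 The descent

Let $L=7^4$. An integer used as a color is read modulo $49$.

**Lemma 5.3 (Rigidity).** Let $X_i,Y_j$, for $0\le i,j\le L$, be integers with $X_i\ne Y_j$. Suppose that $\chi(X_i-Y_j)=i-j$ whenever $0<|i-j|<7$. Then there is $t$ such that
$$X_i-Y_j\equiv7^t(i-j)\pmod{7^{t+2}}\qquad\text{for all }i,j.$$

*Proof.* First consider only $0\le i,j\le6$. Let $t$ be the least valuation of these differences, and translate so that $Y_0=0$. In $\mathbb F_7^2$, form the points $p_i=(i,X_i/7^t)$ and $q_j=(j,Y_j/7^t)$. By the hypothesis, every $p_i$ and every $q_j$ lie on a common line that is vertical, horizontal or of slope $1$.

One of the two nonvertical such lines through $q_0$, call it $\Lambda$, contains at least three of $p_1,\dots,p_6$. A point outside $\Lambda$ is joined in the three directions to at most two points of $\Lambda$. Hence all $q_j$ lie on $\Lambda$, and then so do all $p_i$.

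By the choice of $t$, the line is not horizontal. So $\operatorname{val}(X_i-Y_j)=t$ for $i\ne j$, and the hypothesis gives the congruence for these pairs. For $i=j$, use
$$X_i-Y_i=(X_i-Y_{j'})+(X_{i'}-Y_i)-(X_{i'}-Y_{j'})$$
with $i,i',j'$ distinct.

The same argument applies to each window of seven consecutive indices. In each window, all $X_i-7^ti$ and $Y_j-7^tj$ share one residue modulo $7^{t+2}$. Adjacent windows overlap in six indices, so they have the same $t$ and the same residue. ∎

Let $I=\{0,\dots,L\}\times\mathbb Z_\ell$. A binary $I\times I$ matrix is *admissible* if there are integers $X_{i,\gamma},Y_{j,\gamma'}$ such that its entry at $((i,\gamma),(j,\gamma'))$ is
$$S_{\chi(X_{i,\gamma}-Y_{j,\gamma'})}(\gamma-\gamma').$$

**Lemma 5.4 (Descent).** Let $T_k:\mathbb Z_\ell\to\{0,1\}$, for $|k|\le L$, be such that the matrix with entries $T_{i-j}(\gamma-\gamma')$ is admissible. Suppose that $T_k=S_k$ for $0<|k|<7$. Then there are multiples $a,b$ of $7$ such that $T_{a+kb}=S_k$ for $0<|k|<7$, with all these indices in $[-L,L]$.

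*Proof.* Take integers witnessing admissibility, with all differences nonzero, and put $C_{ij}(\gamma,\gamma')=\chi(X_{i,\gamma}-Y_{j,\gamma'})$. Lemma 5.2 gives two facts.

- (a) If $0<|i-j|<7$, then $C_{ij}$ equals $i-j$ outside an $\eta$ fraction of its entries.
- (b) For all $i,j$ and $g\in\mathbb Z_\ell$, we have $C_{ij}(\gamma+g,\gamma'+g)=C_{ij}(\gamma,\gamma')$ outside an $\eta$ fraction of the pairs.

*Step 1: a common scale.* Call $(\gamma,\gamma')$ *aligned* if it is not an exception in any instance of (a). The fraction of unaligned pairs is at most $12(L+1)\eta<0.003$. By Markov's inequality, there is an aligned pair $(\gamma_0,\gamma_0')$ for which both
$$P=\{\gamma:(\gamma,\gamma_0')\text{ aligned}\},\qquad Q=\{\gamma':(\gamma_0,\gamma')\text{ aligned}\}$$
have density at least $0.991$.

Apply Lemma 5.3 to these aligned pairs. They all have the same $t$, because
$$t=\operatorname{val}(X_{1,\gamma}-X_{0,\gamma})=\operatorname{val}(Y_{1,\gamma'}-Y_{0,\gamma'})$$
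for every aligned pair. Translate so that $Y_{0,\gamma_0'}=0$. Then $X_{i,\gamma}\equiv7^ti$ and $Y_{j,\gamma'}\equiv7^tj$ modulo $7^{t+2}$, for $\gamma\in P$ and $\gamma'\in Q$.

For $0\le i,j\le343$, define
$$x_i(\gamma)=X_{7i,\gamma}/7^{t+1}\bmod49,\qquad y_j(\gamma')=Y_{7j,\gamma'}/7^{t+1}\bmod49$$
on $P$ and $Q$ respectively. These are congruent to $i$ and $j$ modulo $7$. Extend them arbitrarily to $\mathbb Z_\ell$. If $i\not\equiv j\pmod7$, then
$$C_{7i,7j}(\gamma,\gamma')=x_i(\gamma)-y_j(\gamma')\quad\text{on }P\times Q.\tag{2}$$

*Step 2: the functions $x_i,y_j$ are nearly constant.* We argue as in linearity testing [BLR93]. Fix $i\not\equiv j\pmod 7$. By (b) and (2), for each $g$ the equality
$$x_i(\gamma+g)-x_i(\gamma)=y_j(\gamma'+g)-y_j(\gamma')$$
fails for at most an $\eta+4\cdot0.009<0.04$ fraction of the pairs. So there is $h(g)\in\mathbb Z_{49}$ with $x_i(\gamma+g)-x_i(\gamma)=h(g)$ for at least a $0.96$ fraction of the $\gamma$.

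A union bound over three such events gives $h(g+g')=h(g)+h(g')$. Since $\ell$ is coprime to $7$, we get $h=0$. Averaging over $g$ shows that $x_i$ takes one value $\bar x_i$ on at least a $0.96$ fraction of $\mathbb Z_\ell$. The same holds for $y_j$, with a value $\bar y_j$.

The sets $\{\gamma\in P:x_i(\gamma)=\bar x_i\}$ and $\{\gamma'\in Q:y_j(\gamma')=\bar y_j\}$ have density above $1/2$, so their difference set is all of $\mathbb Z_\ell$. By (2), we obtain the exact identity
$$T_{7(i-j)}=S_{\bar x_i-\bar y_j}\qquad(i\not\equiv j\bmod7).\tag{3}$$

*Step 3: the next progression.* The codewords are distinct, so (3) gives $\bar x_{i+1}-\bar x_i=\bar y_{j+1}-\bar y_j$ for all $i,j<343$ with $i\not\equiv j\pmod7$. The bipartite graph of such pairs is connected. Hence all these increments equal one value $u\equiv1\pmod7$. With $r=\bar x_0-\bar y_0\equiv0\pmod7$, we get
$$T_{7k}=S_{uk+r}\qquad(|k|\le343,\ 7\nmid k).$$

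Choose $u',k_0\in\{0,\dots,48\}$ with $uu'\equiv1$ and $uk_0+r\equiv0$ modulo $49$. Then $7\mid k_0$. For $0<|k|<7$, the integer $k_0+ku'$ is not divisible by $7$ and has absolute value at most $336$. So $a=7k_0$ and $b=7u'$ work. ∎

## 6 From a family of patterns to a single pattern

Let $\mathcal U,\mathcal V$ be disjoint finite sets of *types*. A *typed pattern* $P$ has a type $\tau(u)\in\mathcal U$ on each row and a type $\tau(v)\in\mathcal V$ on each column. A *system* consists of subsets $B_{ab}$ of an abelian group $E$, for $a\in\mathcal U$ and $b\in\mathcal V$. It *contains* $P$ if there are $x_u,y_v\in E$ with
$$P(u,v)=1_{B_{\tau(u)\tau(v)}}(x_u-y_v)\qquad\text{for all }u,v.$$

**Lemma 6.1 (Marker lemma).** Let $\mathcal F=\{P_1,\dots,P_m\}$ be a nonempty family of typed patterns, and let $d\in\mathbb N$. There is a pattern $F$ such that for every sufficiently large $M$ there are $R\subseteq\mathbb Z_M$, distinct elements $r_{ab}\in\mathbb Z_M\setminus R$, and $\varepsilon_1>0$ with the following property. For a system in any abelian group $E$, put
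$$B^*=(E\times R)\cup\bigcup_{a,b}\bigl(B_{ab}\times\{r_{ab}\}\bigr).$$

- (i) If every $B_{ab}$ has VC-dimension at most $d$ and the system contains no member of $\mathcal F$, then $B^*$ is $F$-free.
- (ii) If $E$ is finite and $A'$ is an $F$-free set within distance $\varepsilon_1$ of $B^*$, then the system $B'_{ab}=\{x:(x,r_{ab})\in A'\}$ contains no member of $\mathcal F$.

*Proof.* Put $\omega=|\mathcal U||\mathcal V|$ and fix $k\ge3$ with $2^k>\omega(k+1)^d+2$. Let $n$ be large. All implicit constants below are independent of $n$. Choose an $n\times n$ binary matrix $\Phi$ such that, in both $\Phi$ and its transpose:

- any $k$ columns exhibit all $2^k$ possible rows;
- every row has between $0.4n$ and $0.6n$ ones;
- any two rows differ in at least $n/3$ places.

A random matrix has these properties with high probability.

**The pattern $F$.** Its *ordinary* rows and columns are those of $\Phi$. Its *special* rows are the rows of $P_1,\dots,P_m$, together with markers $\nu_1,\dots,\nu_m$. Its special columns are the columns of $P_1,\dots,P_m$, together with markers $\mu_1,\dots,\mu_m$.

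The *signature* of a row or column of $P_j$ is its type, and each marker is its own signature. Assign to each signature $\sigma$ an integer $n_\sigma\in[0.7n,0.9n]$, so that any two of these integers differ by $\Omega(n)$. The entries of $F$ are as follows.

- The ordinary part is $\Phi$.
- A special row of signature $\sigma$ has ones in the first $n_\sigma$ ordinary columns and zeros in the others. The symmetric rule applies to special columns.
- The matrices $P_j$ appear as diagonal blocks, with zeros between different blocks.
- All entries $(\nu_j,\mu_{j'})$ are ones.
- Among the rows of the blocks, $\mu_j$ has ones exactly in those of $P_j$. Among the columns of the blocks, $\nu_j$ has ones exactly in those of $P_j$.

Any two rows have common ones in at least two ordinary columns, and every column has ones in at least four ordinary rows. In particular, the bipartite graph of ones is connected.

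**The graph $\mathcal G$.** Start with the bipartite graph of $F$, with rows on the left, and delete the markers. Add left vertices $\nu_j^i$ and right vertices $\mu_j^i$ for $i,j\in[m]$, with signatures $\nu_j$ and $\mu_j$. Add a left *port* $o_a$ for each $a\in\mathcal U$ and a right port $o_b$ for each $b\in\mathcal V$, with signatures $a$ and $b$.

Join the new vertices to the ordinary ones by the signature rule. The remaining edges are these:

- $\nu_j^i$ is joined to $\mu_{j'}^i$, for all $i,j,j'$;
- for $j\ne i$, $\mu_j^i$ is joined to the rows of $P_j$, and $\nu_j^i$ to the columns of $P_j$;
- $\mu_i^i$ is joined to all left ports, and $\nu_i^i$ to all right ports.

Each side of $\mathcal G$ has $n+O(1)$ vertices.

In $\mathbb Z^{V(\mathcal G)}$, with standard basis $(e_p)$, let
$$\tilde R=\{e_p+e_{p'}:pp'\text{ is an edge}\},\qquad\tilde r_{ab}=e_{o_a}+e_{o_b}.$$
Let $f$ be the total number of rows and columns of $F$. For large $M$, there is a homomorphism $\pi$ from this lattice to $\mathbb Z_M$ that is injective on vectors of $\ell_1$-norm at most $4f$: send the basis vectors to distinct powers of a large integer. Put $R=\pi(\tilde R)$ and $r_{ab}=\pi(\tilde r_{ab})$.

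**Proof of (ii).** Suppose that $(B'_{ab})$ contains $P_i$. Map the rows and columns of $P_i$ to the ports of their types, map $\nu_j,\mu_j$ to $\nu_j^i,\mu_j^i$, and map everything else to itself. Outside the block $P_i$, the entries of $F$ agree with adjacency in $\mathcal G$ under this map.

Give a row mapped to $p$ the second coordinate $\pi(e_p)$, and a column mapped to $p$ the second coordinate $-\pi(e_p)$. For the first coordinates, use the given copy on $P_i$, and independent uniform elements of $E$ elsewhere.

For each entry outside $P_i$, the corresponding difference is uniform in a fiber $E\times\{r\}$ on which $B^*$ is constant and has the required value. It has the wrong value in $A'$ with probability at most $M\varepsilon_1$. If $\varepsilon_1<1/(Mf^2)$, some choice gives a copy of $F$ in $A'$, a contradiction.

**Proof of (i).** Suppose that $B^*$ has a copy of $F$, with rows $(x_u,g_u)$ and columns $(y_v,h_v)$. Translate so that some $g_u$ is zero. Lifting along a spanning tree of the ones of $F$, we lift all $g_u,h_v$ to lattice vectors of norm at most $2f$. By the choice of $\pi$, we may work with these vectors and with $\tilde R,\tilde r_{ab}$.

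*The ordinary rows have distinct $g_u$, and the ordinary columns have distinct $h_v$.* If $k$ ordinary columns had the same $h_v$, then each row restricted to them would be constant, or would be a trace of a translate of some $-B_{ab}$. This allows at most $2+\omega(k+1)^d<2^k$ restrictions, contrary to the choice of $\Phi$.

Two rows with the same value $g$ can differ only in columns with $h_v=g-\tilde r_{ab}$ for some $a,b$. There are fewer than $\omega k<n/3$ such ordinary columns. This proves the claim for rows, and the argument for columns is symmetric.

*After a translation, $g_u=e_{\alpha(u)}$ and $h_v=-e_{\beta(v)}$ for suitable maps $\alpha,\beta$.* Whenever $F(u,v)=1$, the vector $g_u-h_v$ is nonnegative with coordinate sum $2$. Any two rows have common ones in two ordinary columns. So $g_u-g_{u'}$ is a difference of two such vectors in two different ways. At most one of these representations has disjoint supports. Therefore $g_u-g_{u'}$ is a difference of two basis vectors, possibly equal.

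Translate so that two ordinary rows have values $e_p$ and $e_{p'}$. Every other value is then $e_c$ or $e_p+e_{p'}-e_c$, with $c\notin\{p,p'\}$. Both kinds cannot occur, since their difference would have norm $4$.

If the second kind occurs, then every $g_u$ has the form $e_p+e_{p'}-e_c$, now allowing $c\in\{p,p'\}$. Fix a column $v$ and four ordinary rows in which it has ones. The vector $e_p+e_{p'}-h_v$ is then nonnegative, has sum $3$, and has four positive coordinates. This is impossible.

So all $g_u$ are basis vectors. Each column $v$ has ones in two rows with distinct values, so $-h_v$ is nonnegative with sum $1$. This proves the claim.

*The copy contains some $P_i$.* The entry $F(u,v)$ records whether $\alpha(u)\beta(v)$ is an edge, unless these vertices are ports on opposite sides. By connectivity, $\alpha$ maps into one side of $\mathcal G$ and $\beta$ into the other.

The ordinary columns are mapped injectively, so they cover all but $O(1)$ vertices of their side. A special row of signature $\sigma$ is therefore mapped to a vertex of degree $n_\sigma\pm O(1)$. Such a vertex has signature $\sigma$. The same holds for special columns.

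In particular, $\alpha(\nu_1)=\nu_1^i$ for some $i$. The ones at $(\nu_1,\mu_i)$ and $(\nu_i,\mu_i)$ force $\beta(\mu_i)=\mu_i^i$ and $\alpha(\nu_i)=\nu_i^i$. Each row of $P_i$ is mapped to a neighbor of $\mu_i^i$ whose signature is the type of that row, and hence to the port of that type. The same holds for the columns of $P_i$. So the system contains $P_i$, a contradiction. ∎

## 7 Failure of the removal lemma in cyclic groups

### 7.1 The pattern and the sets

Fix $\rho=1/20$. Let $H$ be an abelian group and $\theta:H\to\mathbb T^2$ a homomorphism. Put
$$D_r=\{x\in H:\|\theta(x)\|\le r\},\qquad D=D_{3\rho}.$$
Call $s:D\to\mathbb Z$ *affine* if $s(x_1)+s(x_2)=s(x_3)+s(x_4)$ whenever $x_1,\dots,x_4\in D$ and $x_1+x_2=x_3+x_4$. If $s$ is affine and all differences $x_u-y_v$ of a rectangle lie in $D$, then fixing one row and one column shows that
$$s(x_u-y_v)=X_u-Y_v\quad\text{for suitable integers }X_u,Y_v.\tag{4}$$

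Let $\mathcal U,\mathcal V$ be two copies of $\{*\}\cup\mathbb Z_\ell$. For any function $s:D\to\mathbb Z$, define a system in $E=H\times\mathbb Z_\ell$ by
$$B_{**}=\{(x,\gamma):x\in D,\ S_{\chi(s(x))}(\gamma)=1\},$$
$$B_{*b}=B_{a*}=D_\rho\times\{0\},\qquad B_{ab}=D_\rho\times\{a-b\}\qquad(a,b\in\mathbb Z_\ell).$$

For affine $s$, these sets have VC-dimension at most a constant $d$ that depends only on $\ell$. To see this, fix $m$ points $(y_v,\gamma_v)$ and let $(x,\gamma)$ vary. There are $\ell$ choices of $\gamma$. Each coordinate of $\theta(x)$ is compared with $2m$ endpoints, so there are at most $(4m)^2$ choices of $\{v:x-y_v\in D_r\}$. For $r=3\rho$, each choice allows at most $210m^2$ color vectors, by (4) and Lemma 5.1. The number of traces is thus polynomial in $m$.

**The family $\mathcal F$.** Consider typed patterns with *data* rows and columns of type $*$, each indexed by $I$, and with one *anchor* row and one anchor column of each type in $\mathbb Z_\ell$. Such a pattern is *anchored* if it has ones:

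- between every anchor row and every anchor column;
- between the data row $(i,\gamma)$ and the anchor column $\gamma$;
- between the anchor row $\gamma'$ and the data column $(j,\gamma')$.

Let $\mathcal F$ consist of all anchored patterns whose data part is not admissible. It is nonempty: by Lemma 5.4, the matrix with $T_k=S_k$ for $7\nmid k$ and $T_k=S_1$ otherwise is not admissible.

Apply Lemma 6.1 to $\mathcal F$ and $d$, with a large prime $M>\ell$. This fixes $F$. The group $W=\mathbb Z_\ell\times\mathbb Z_M$ is cyclic of order $w=\ell M$, coprime to $7$. Write $A(\theta,s)\subseteq H\times W$ for the resulting set $B^*$, and put $\varepsilon_0=\min\{\varepsilon_1,10^{-8}/w\}$.

**Lemma 7.1 (Freeness lemma).** If $s$ is affine, then $A(\theta,s)$ is $F$-free.

*Proof.* By Lemma 6.1(i), it suffices to show that every anchored pattern contained in the system has an admissible data part.

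The ones between anchors force their $\mathbb Z_\ell$-coordinates to equal their types, up to a common shift that we take to be zero. The other prescribed ones then force the data row $(i,\gamma)$ to have coordinate $\gamma$, and the data column $(j,\gamma')$ to have coordinate $\gamma'$.

Let $x,y$ be the $H$-coordinates of this row and column. Let $x',y'$ be those of the anchor row $\gamma'$ and the anchor column $\gamma$. Then
$$x-y=(x-y')+(x'-y)-(x'-y')\in D.$$
So the entry is $S_{\chi(s(x-y))}(\gamma-\gamma')$, and (4) gives admissibility. ∎

**Lemma 7.2 (Farness lemma).** Let $H$ be finite. Suppose that some $z\in\ker\theta$ has order a power of $7$ and satisfies $s(x+z)\equiv s(x)+1\pmod{49}$ for all $x\in D$. Then $A(\theta,s)$ is $\varepsilon_0$-far from being $F$-free.

*Proof.* Suppose that an $F$-free set $A'$ is within distance $\varepsilon_0$. By Lemma 6.1(ii), its system $(B'_{ab})$ contains no member of $\mathcal F$. Call $x\in H$ *dirty* if $A'$ and $A(\theta,s)$ differ somewhere on $\{x\}\times W$. At most $10^{-8}|H|$ elements are dirty. Covering $\mathbb T^2$ by $1600$ squares of side $\rho/2$ shows that $|D_{\rho/2}|\ge|H|/1600$.

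Call $(x,y)\in D_{\rho/2}\times\ker\theta$ *good* if
$$1_{B'_{**}}(x+ky,\cdot)=S_k\qquad\text{for }0<|k|<7.$$
Exactly a $1/49$ fraction of the $x\in D_{\rho/2}$ satisfy $49\mid s(x)$. For each of them, $(x,z)$ is good unless one of the twelve points $x+kz$ is dirty. Since $12\cdot10^{-8}<1/(49\cdot1600)$, some pair $(x,z)$ is good.

Now let $(x,y)$ be any good pair. Place the data rows at $(x+iy,\gamma)$ and the data columns at $(jy,\gamma')$. Choose $x',y'\in D_{\rho/2}$ independently and uniformly. Place the anchor rows at $(x',a)$ and the anchor columns at $(y',b)$.

The $2L+3$ elements $x+iy-y'$, $x'-jy$ and $x'-y'$ lie in $D_\rho$. Each is dirty with probability at most $1600\cdot10^{-8}$, so for some choice none is dirty. The pattern read from $(B'_{ab})$ is then anchored. It is not in $\mathcal F$, so its data part is admissible.

Lemma 5.4, applied to $T_k=1_{B'_{**}}(x+ky,\cdot)$, gives a good pair $(x+ay,by)$ with $7\mid b$. Starting from $(x,z)$ and iterating, we reach a good pair whose second element is $0$. This forces $S_1=S_2$, a contradiction. ∎

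### 7.2 Proof of Theorem 1.2

Take $H=\mathbb Z_{7^n}$ and $\theta=0$, and let $s(x)$ be the least nonnegative representative of $x$. The group $G=H\times W$ is cyclic. By Lemma 7.2 with $z=1$, the set $A=A(0,s)$ is $\varepsilon_0$-far from being $F$-free.

By Lemma 7.1, the set $A_\infty=A(0,\mathrm{id})\subseteq\mathbb Z\times W$ is $F$-free. If $7^{n-1}\nmid x$, then $\chi(x)$ depends only on $x$ modulo $7^n$. Hence a copy of $F$ in $A$ lifts to a copy in $A_\infty$, unless one of its differences has $H$-coordinate divisible by $7^{n-1}$. For a uniformly random assignment, each difference has this property with probability $7^{1-n}$. A union bound over the entries of $F$ gives density $O(7^{-n})=O(1/|G|)$. ∎

**Remark 1.** The proof remains valid after repeated rows and columns of $F$ are deleted. Every copy is then injective on the rows and on the columns, so requiring injective copies does not restore the removal lemma.

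## 8 Near-tightness of the logarithmic bound

We prove Theorem 1.4. Let $n$ be large, and put $N=7^n$, $k=\lfloor n/2\rfloor$, $Q=7^k$ and $H=\mathbb Z_N^2$.

Given characters $\xi,\psi$ of $H$ and $\sigma\in\{0,\dots,Q-1\}$, put $\theta=(\xi,Q\psi)$. Multiplication by $Q$ also identifies $\mathbb T$ with $\mathbb R/Q\mathbb Z$. For $x\in D$, the resulting point $Q\psi(x)\in\mathbb R/Q\mathbb Z$ is within $3\rho$ of a unique element $[Q\psi(x)]$ of $\mathbb Z_Q$. Let $s(x)$ be the least nonnegative residue of $[Q\psi(x)]+\sigma$ modulo $Q$, and write $A_{\xi,\psi,\sigma}=A(\theta,s)$.

Choose $\xi$, $\sigma$ and $\alpha\in\{0,\dots,N-1\}$ independently and uniformly. Independently, choose $\zeta$ uniformly among the characters with $Q\zeta=0$.

**Distribution $\mathcal D_{no}$.** Output $A_{\xi,\alpha\xi+\zeta,\sigma}$.

**Distribution $\mathcal D_{mid}$.** Output $A_{\xi,\alpha\xi,\sigma}$.

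**Distribution $\mathcal D_{yes}$.** Let $\theta=(\xi,Q\alpha\xi)$. For $x\in D$, let $(a,b)\in[-3\rho,3\rho]^2$ represent $\theta(x)$, and put
$$\tilde s(x)=Q\alpha a-b+\sigma.$$
This is an integer, congruent modulo $Q$ to the value $s(x)$ used in $\mathcal D_{mid}$. Output $A(\theta,\tilde s)$.

**Lemma 8.1 (The hard distributions).** Every set drawn from $\mathcal D_{yes}$ is $F$-free. A set drawn from $\mathcal D_{no}$ is $\varepsilon_0$-far from being $F$-free with probability at least $0.83$.

*Proof.* Since $12\rho<1$, a relation $x_1+x_2=x_3+x_4$ in $D$ holds exactly for the real representatives $(a,b)$. So $\tilde s$ is affine, and Lemma 7.1 applies.

Write $\xi(x)=\langle u,x\rangle/N$ and $\zeta(x)=\langle v,x\rangle/Q$. With probability $\frac{48}{49}\cdot\frac67>0.83$, the vectors $u,v$ are linearly independent modulo $7$. In that case some $z$ has $\xi(z)=0$ and $\zeta(z)=1/Q$. Then $\theta(z)=0$ and $s(x+z)\equiv s(x)+1\pmod Q$, so Lemma 7.2 applies. ∎

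**Lemma 8.2 (Indistinguishability lemma).** There is a constant $C$ such that, for every deterministic adaptive algorithm making $q$ queries, the acceptance probabilities under $\mathcal D_{yes}$ and $\mathcal D_{no}$ differ by at most
$$2^q7^{1-k}+(Cn^3)^qQ/N.$$

*Proof.* Couple $\mathcal D_{yes}$ and $\mathcal D_{mid}$ by using the same $\xi,\alpha,\sigma$. The two sets can differ above $x\in H$ only if $x\in D$ and $7^{k-1}\mid s(x)$. For fixed $x$, this has probability at most $7^{1-k}$ over $\sigma$. The decision tree has fewer than $2^q$ query nodes, which gives the first term.

To compare $\mathcal D_{mid}$ with $\mathcal D_{no}$, fix $\sigma$. We bound the spectral norm of the algorithm's output on $A_{\xi,\psi,\sigma}$, viewed as a function of $(\xi,\psi)$. Such bounds for decision trees go back to [KM93].

The set $\{0,\dots,Q-1\}$ splits into $O(k)$ residue classes, with moduli dividing $Q$, on each of which $\chi$ is constant. For a class $c$ modulo $7^j$, the condition
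$$\|Q\psi(x)\|\le3\rho\quad\text{and}\quad[Q\psi(x)]+\sigma\equiv c\pmod{7^j}$$
says that $7^{k-j}\psi(x)$ lies in a certain arc of $\mathbb T$.

Hence the answer to a fixed query above $x$ is either constant, or a sum of $O(k)$ products of two arc indicators. One factor is evaluated at $\xi(x)$ and the other at a multiple of $\psi(x)$. By Fact A.2, the answer and its complement have spectral norm $O(n^3)$. Multiplying along paths and summing over accepting leaves, the output has spectral norm at most $(Cn^3)^q$.

The Fourier basis functions are $(\xi,\psi)\mapsto\mathrm e(\xi(x)+\psi(y))$, for $x,y\in H$. When $\psi=\alpha\xi$, the expectation of such a function is
$$\Pr_\alpha[x+\alpha y=0].$$
When $\psi=\alpha\xi+\zeta$, it is this number multiplied by the indicator of $y\in QH$. So the two expectations agree if $y\in QH$. Otherwise $y$ has order greater than $N/Q$, and the displayed probability is at most $Q/N$. Summing over the Fourier expansion and averaging over $\sigma$ gives the second term. ∎

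*Proof of Theorem 1.4.* By Lemma 8.1, a tester accepts with probability at least $2/3$ under $\mathcal D_{yes}$, and with probability at most $1-\frac23\cdot0.83<0.45$ under $\mathcal D_{no}$. Some fixing of its coins preserves a gap of at least $0.2$. Since $k=\lfloor n/2\rfloor$ and $Q/N\le7^{-n/2}$, Lemma 8.2 gives $q=\Omega(n/\log n)$. Finally, $H\times W\cong\mathbb Z_{7^n}\times\mathbb Z_{w7^n}$ has order $w\cdot7^{2n}$. ∎

## A Some standard estimates

**Fact A.1 (Hoeffding's inequality).** The average of $m$ independent random variables in $[-1,1]$ differs from its expectation by at least $\delta$ with probability at most $2e^{-m\delta^2/2}$. For complex variables, we apply this to the real and imaginary parts.

**Fact A.2 (Spectral norm).** On finite abelian groups, the spectral norm is subadditive and submultiplicative, and does not increase under composition with a homomorphism. The indicator of an interval in $\mathbb Z_m$ has spectral norm $O(1+\log m)$. Indeed, summing a geometric series bounds its $j$-th Fourier coefficient by $1/(2\min\{j,m-j\})$ for $0<j<m$.
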